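\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\com}{\mathbb{C}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\un}{\mathbf{1}}

\begin{document}
\title{A short proof of the triple convexity of trace functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's theorem that
$$(A,B,C)\mapsto \tr|B^{-p}AC^{-q}|^{s}$$
is jointly convex, for $A$ arbitrary and $B,C$ positive definite, in the whole optimal range of $(p,q,s)$. The proof uses only the polar decomposition, the Cauchy--Schwarz inequality and Hadamard's three-lines theorem. It assumes no concavity theorem, no variational formula and no inequality for general Schatten norms. The same computation gives monotonicity under unital quantum channels.
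\end{abstract}

\maketitle

\section{Introduction}

Convexity theorems for trace functionals are usually deduced from one another, along chains that start from the concavity theorems of Lieb \cite{Lieb73} and Epstein \cite{Epstein73}. In this paper we prove directly a theorem that lies at the end of such a chain. Let $M_n(\com)$ be the algebra of complex $n\times n$ matrices, with identity $\un$, and let $M_n^{+}(\com)$ and $M_n^{++}(\com)$ be its cones of positive semi-definite and positive definite elements. Put $|X|:=(X^\ast X)^{1/2}$, $\langle X,Y\rangle:=\tr[XY^\ast]$ and $\|X\|_2:=\langle X,X\rangle^{1/2}$. By convention, $0^0=1$ and $P^0=\un$ for every $P\in M_n^+(\com)$.

\medskip

The theorem in question is due to Zhang \cite[Theorem 1.1]{Zhang24}.

\begin{thm}\label{thm:convexity}
Let $n\ge 1$ and $K_1,K_2\in M_n(\com)$. Suppose that $0<p,q\le 1/2$, $p+q<1$ and $s\ge 1/(1-p-q)$. Then
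\begin{equation*}
\Psi_{p,q,s}(A,B,C):=\tr|B^{-p}K_1AK_2C^{-q}|^s
\end{equation*}
is jointly convex on $M_n(\com)\times M_n^{++}(\com)\times M_n^{++}(\com)$.
\end{thm}

The range of parameters cannot be enlarged; see \cite[Remark 2.3]{Zhang24} and Remark \ref{rem:range} below. For the case $s=2$, see \cite{HP12,CFL16}.

\medskip

The proof in \cite{Zhang24} follows the variational method of \cite{Zhang20}. Using the H\"older and Minkowski inequalities for Schatten norms, it reduces the theorem to Epstein's theorem, the concavity of $B\mapsto\tr|KB^p|^{1/p}$ for $0<p\le 1/2$. Epstein's theorem carries the difficulty and needs a proof of its own. It can be obtained from the theory of Herglotz functions \cite{Epstein73}, from Lieb's theorem through a second variational formula \cite{CL08}, or from Stein--Hirschman interpolation of Schatten norms \cite[Lemma 3.1]{Huang20}.

Another route is to interpolate weighted Schatten norms, as Beigi \cite{Beigi13} did for the sandwiched R\'enyi relative entropies; see also \cite[Section 3]{Zhang24} and \cite{CZ22}. Recently Roy \cite[Section 3.2]{Roy26} used this method with independent left and right weights, starting from four norm inequalities for trace preserving $2$-positive maps. An argument of this type reaches the case $s=1/(1-p-q)$ of Theorem \ref{thm:convexity}, given an estimate at each corner $(p,q)\in\{0,1/2\}^2$ and the interpolation theorem for Schatten classes.

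\medskip

Our simplification is to apply the Cauchy--Schwarz inequality \emph{before} interpolating. This separates $B$ from $C$ and leaves a single Hilbert--Schmidt norm to estimate. Its boundary values can be read off exactly, so the classical three-lines theorem suffices, and all admissible $s$ are treated at once. Not even the operator concavity of $x^t$, $0<t<1$, is needed. The proof is given in Section \ref{sect:convexity}.

The analytic device that we use is not new. Comparing complex powers of the summands with those of their mean, and applying the maximum principle in a strip, goes back to Lieb's original proof \cite{Lieb73}; see also \cite{Ruskai04}. Our analytic function is a two-variable variant of the one that Huang \cite{Huang20} adapted from Lieb.

\medskip

The proof carries over to completely positive maps with only notational changes, as we check in Section \ref{sect:monotonicity}.

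\begin{prop}\label{prop:monotonicity}
Let $(p,q,s)$ be as in Theorem \ref{thm:convexity}, and let $\phi$ be a unital completely positive trace preserving map on $M_n(\com)$. Then for $A\in M_n(\com)$ and $B,C\in M_n^{++}(\com)$,
\begin{equation*}
\tr|\phi(B)^{-p}\phi(A)\phi(C)^{-q}|^s\le \tr|B^{-p}AC^{-q}|^s.
\end{equation*}
\end{prop}

In \cite[Theorem 1.2]{Zhang24} this inequality is proved for a wider class of maps, in the smaller range $2\le s\le 1/(p+q)$.

\section{Convexity results}\label{sect:convexity}

Let us first state the three-lines theorem in the form we need. Let $f$ be an entire function with values in a finite-dimensional Hilbert space, bounded on the strip $0\le \Re z\le 1/2$. If $\|f(z)\|^2\le a$ for $\Re z=0$ and $\|f(z)\|^2\le b$ for $\Re z=1/2$, then
\begin{equation}\label{eq:three lines}
\|f(z)\|^2\le a^{1-2\Re z}\,b^{2\Re z},\qquad 0\le \Re z\le 1/2.
\end{equation}
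This is the scalar theorem \cite[Theorem 12.8]{Rudin87} applied to $\langle f(z),\xi\rangle$ for unit vectors $\xi$.

Throughout this section we fix $\lambda_1,\lambda_2\ge 0$ with $\lambda_1+\lambda_2=1$, and sums run over $j=1,2$. The proof of Theorem \ref{thm:convexity} rests on one lemma.

\begin{lem}\label{lem:key}
Let $B_1,B_2\in M_n^{++}(\com)$ and $B_0:=\sum_j\lambda_jB_j$. Let $P_0,P_1,P_2\in M_n^+(\com)$ be arbitrary, and put $a:=\tr P_0$ and $b:=\sum_j\lambda_j\tr P_j$. If $p>0$, $\alpha\ge 0$ and $p+\alpha\le 1/2$, then
\begin{equation}\label{eq:key}
\sum_j\lambda_j\big\|P_0^{1/2-\alpha}B_0^{-p}B_j^{p}P_j^{\alpha}\big\|_2^2\le a^{1-2\alpha}b^{2\alpha}.
\end{equation}
\end{lem}

\begin{proof}
By continuity we may assume that $P_0,P_1,P_2$ are invertible. Consider
\begin{equation*}
F(z,w):=\Big(\lambda_j^{1/2}\,P_0^{1/2-w}B_0^{-z}B_j^{z}P_j^{w}\Big)_{j=1,2},\qquad z,w\in\com,
\end{equation*}
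with values in the Hilbert space $M_n(\com)\oplus M_n(\com)$. This function is entire. Since imaginary powers are unitary, it is bounded when $\Re z$ and $\Re w$ are bounded.

If $\Re z=0$ and $\Re w=1/2$, then $P_0^{1/2-w}B_0^{-z}B_j^z$ is unitary. So
\begin{equation}\label{eq:b}
\|F(z,w)\|^2=b\qquad\text{for }\Re z=0,\ \Re w=1/2.
\end{equation}
If $\Re w=0$, then $P_0^{-w}$ and $P_j^w$ are unitary, and
\begin{equation*}
\|F(z,w)\|^2=\tr\Big[P_0\,B_0^{-z}\Big(\sum_j\lambda_jB_j^{2\Re z}\Big)B_0^{-\bar z}\Big].
\end{equation*}
For $\Re z=0$ and for $\Re z=1/2$ the inner sum equals $B_0^{2\Re z}$, so the trace equals $a$. Applying \eqref{eq:three lines} in the variable $z$, we get
\begin{equation}\label{eq:a}
\|F(z,w)\|^2\le a\qquad\text{for }0\le\Re z\le 1/2,\ \Re w=0.
\end{equation}

Now put $c:=p/(1-2\alpha)\in(0,1/2]$ and $f(w):=F(c(1-2w),w)$. By \eqref{eq:a} and \eqref{eq:b}, we have $\|f(w)\|^2\le a$ for $\Re w=0$ and $\|f(w)\|^2=b$ for $\Re w=1/2$. Since $f(\alpha)=F(p,\alpha)$, inequality \eqref{eq:three lines} at the point $\alpha$ is \eqref{eq:key}.
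\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convexity}]
As $A\mapsto K_1AK_2$ is linear, it is enough to treat $K_1=K_2=\un$. The hypothesis on $s$ reads $1/s\le(1/2-p)+(1/2-q)$, so we can write
\begin{equation*}
1/s=\alpha+\beta,\qquad 0\le\alpha\le 1/2-p,\qquad 0\le\beta\le 1/2-q.
\end{equation*}
Let $(A_0,B_0,C_0)=\sum_j\lambda_j(A_j,B_j,C_j)$. For $k=0,1,2$, take a polar decomposition
\begin{equation}\label{eq:polar}
B_k^{-p}A_kC_k^{-q}=U_kQ_k^{1/s}=P_k^{\alpha}U_kQ_k^{\beta},
\end{equation}
where $U_k$ is unitary, $Q_k:=|B_k^{-p}A_kC_k^{-q}|^s$ and $P_k:=U_kQ_kU_k^\ast$. Then $\tr P_k=\tr Q_k=\Psi_{p,q,s}(A_k,B_k,C_k)$. With $a:=\tr P_0$ and $b:=\sum_j\lambda_j\tr P_j$, we have to show that $a\le b$.

By \eqref{eq:polar}, the relation $A_0=\sum_j\lambda_jA_j$ becomes
\begin{equation*}
P_0^{\alpha}U_0Q_0^{\beta}=\sum_j\lambda_j\,B_0^{-p}B_j^{p}P_j^{\alpha}\,U_j\,Q_j^{\beta}C_j^{q}C_0^{-q}.
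\end{equation*}
Multiply by $P_0^{1/2-\alpha}$ on the left and by $Q_0^{1/2-\beta}$ on the right. This gives $U_0Q_0=\sum_j\lambda_jL_jU_jR_j^\ast$, where
\begin{equation*}
L_j:=P_0^{1/2-\alpha}B_0^{-p}B_j^{p}P_j^{\alpha}\qquad\text{and}\qquad R_j:=Q_0^{1/2-\beta}C_0^{-q}C_j^{q}Q_j^{\beta}.
\end{equation*}
By the Cauchy--Schwarz inequality, and Lemma \ref{lem:key} for each of the two factors,
\begin{equation*}
a=\sum_j\lambda_j\langle U_0^\ast L_jU_j,R_j\rangle
\le\Big(\sum_j\lambda_j\|L_j\|_2^2\Big)^{1/2}\Big(\sum_j\lambda_j\|R_j\|_2^2\Big)^{1/2}
\le a^{1-1/s}\,b^{1/s}.
\end{equation*}
Hence $a\le b$.
\end{proof}

\begin{rem}
Epstein's theorem, which is the input of the proof in \cite{Zhang24}, is here a by-product. Given $K\in M_n(\com)$ and $0<p\le 1/2$, take $P_k:=|KB_k^p|^{1/p}$ and $\alpha:=1/2-p$ in Lemma \ref{lem:key}. Then $P_0^{p}B_0^{-p}=WK$ for some unitary $W$, and $\|KB_j^pP_j^{1/2-p}\|_2^2=\tr P_j$. So \eqref{eq:key} reads $b\le a^{2p}b^{1-2p}$. Thus $b\le a$, which is the concavity of $B\mapsto\tr|KB^p|^{1/p}$.
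\end{rem}

\begin{rem}\label{rem:range}
In \cite{Zhang24} the necessity of the conditions on $(p,q,s)$ is deduced from the classification in \cite{Zhang20}. For $p,q,s>0$ it can also be seen directly. Suppose that $\Psi_{p,q,s}$, with $K_1=K_2=\un$, is jointly convex for all $n$.
\begin{enumerate}
\item Let $n=1$ and $r:=(p+q)s$. The Hessian of $\Psi_{p,q,s}(x,y,y)=x^sy^{-r}$ at $x=y=1$ has determinant $sr(s-r-1)$. Hence $s(1-p-q)\ge 1$.
\item For a unit vector $\xi\in\com^n$ and $H\in M_n^+(\com)$, the function
$$t\mapsto\Psi_{p,q,s}(\xi\xi^\ast,B+tH,\un)=\big(\xi^\ast(B+tH)^{-2p}\xi\big)^{s/2}$$
is convex and bounded on $[0,\infty)$, hence non-increasing. So $x^{-2p}$ is operator decreasing and $x^{2p}$ is operator monotone. This forces $p\le 1/2$ \cite[Chapter V]{Bhatia97}. In the same way, $q\le 1/2$.
\end{enumerate}
\end{rem}

\section{Monotonicity under unital completely positive trace preserving maps}\label{sect:monotonicity}

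In this section we repeat the argument with Kraus operators in place of the weights $\lambda_j^{1/2}$.

\begin{proof}[Proof of Proposition \ref{prop:monotonicity}]
By \cite{Choi75} we can write $\phi(X)=\sum_jV_jXV_j^\ast$, a finite sum. Since $\phi$ preserves the trace, $\sum_jV_j^\ast V_j=\un$. Since $\phi$ is unital and positive, $\phi(B)$ and $\phi(C)$ are positive definite.

For $P_0,P_1\in M_n^{++}(\com)$ with traces $a$ and $b$, put
\begin{equation*}
F(z,w):=\Big(P_0^{1/2-w}\phi(B)^{-z}V_jB^{z}P_1^{w}\Big)_j.
\end{equation*}
If $\Re z=0$ and $\Re w=1/2$, then $\|F(z,w)\|^2=\sum_j\|V_jB^zP_1^w\|_2^2=b$, which is \eqref{eq:b}. If $\Re w=0$, then
\begin{equation*}
\|F(z,w)\|^2=\tr\big[P_0\,\phi(B)^{-z}\phi(B^{2\Re z})\phi(B)^{-\bar z}\big].
\end{equation*}
This equals $a$ for $\Re z=0$ and for $\Re z=1/2$, so \eqref{eq:a} holds as well. The last step in the proof of Lemma \ref{lem:key} now gives $\|F(p,\alpha)\|^2\le a^{1-2\alpha}b^{2\alpha}$ for $0\le\alpha\le 1/2-p$. By continuity this extends to $P_0,P_1\in M_n^+(\com)$.

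Let $(A_1,B_1,C_1):=(A,B,C)$ and $(A_0,B_0,C_0):=(\phi(A),\phi(B),\phi(C))$. Choose $\alpha,\beta$ as before, and define $U_k,P_k,Q_k$ for $k=0,1$ as in \eqref{eq:polar}. Then $A_0=\sum_jV_jAV_j^\ast$ becomes $U_0Q_0=\sum_jL_jU_1R_j^\ast$, where
\begin{equation*}
L_j:=P_0^{1/2-\alpha}\phi(B)^{-p}V_jB^{p}P_1^{\alpha}\qquad\text{and}\qquad R_j:=Q_0^{1/2-\beta}\phi(C)^{-q}V_jC^{q}Q_1^{\beta}.
\end{equation*}
The Cauchy--Schwarz inequality and the bound just proved give $a\le a^{1-1/s}b^{1/s}$ for $a=\tr P_0$ and $b=\tr P_1$. So $a\le b$, as claimed.
\end{proof}

\end{document}
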